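\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bZero}{\boldsymbol{0}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\title{Greedy randomized packing in a large-scale service system:\\
a bounded number of zero-servers is enough, and zero is not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Customers of several types arrive at an infinite pool of servers, share servers subject to monotone packing constraints, and leave after service. The Greedy-Random (GRAND) algorithm of Stolyar and Zhong sends each arrival to a server drawn uniformly from the occupied servers with room for it and a reserve of empty \emph{zero-servers}. The goal is to minimize the steady-state number of occupied servers as the mean number $r$ of customers grows. Asymptotic optimality was known for a reserve of order $r^p$ with $p$ close to $1$. It was conjectured for all $p\in(0,1)$, and also for an empty reserve.

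We settle both conjectures. There are constants $c_0$ and $\delta>0$, depending only on the packing constraints, such that a reserve of order $c$, with $c_0\le c\le r$, gives an optimality gap $O(c^{\delta}r^{1-\delta})$. Thus every $p\in(0,1)$ works, and so does a reserve that does not grow at all. In contrast, we construct a system with five customer types in which the gap with an empty reserve is of order $r$.
\end{abstract}

\section{Introduction}

Assigning virtual machines to physical hosts is a bin packing problem in which items eventually leave. In the model of \cite{St13,SZ13,SZ15}, customers arrive at rates proportional to a large parameter $r$, and each must be placed at once into a server where it fits. A linear program gives a lower bound $L^*r$ on the mean number of occupied servers. An algorithm is asymptotically optimal if it attains this bound up to $o(r)$ in steady state.

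Stolyar and Zhong \cite{SZ15} found that an almost blind rule can come close to this bound. Their GRAND algorithm keeps $X_{\bZero}$ empty servers in reserve and treats all usable servers alike. With $X_{\bZero}=\lceil aZ\rceil$, where $Z$ is the number of customers present, they proved optimality in the iterated limit $r\to\infty$, $a\to0$. They conjectured that the limit $r\to\infty$ alone suffices when $X_{\bZero}=\lceil Z^p\rceil$, for any $p\in(0,1)$ (Conjecture~9 in \cite{SZ15}), and when $X_{\bZero}=0$ (Conjecture~10).

We prove the first conjecture in a stronger form: a constant number of zero-servers suffices, and the gap is polynomially smaller than $r$. We disprove the second. The reserve can therefore be negligibly small, but it cannot be removed. We do not determine the smallest constant that works.

The positive result rests on a property of the zero-servers. Whenever the system is far from balance, they force an unbalanced flow between some pair of neighboring configurations. This flow can be much smaller than the random fluctuations elsewhere. We detect it with a Lyapunov function that is locally a mixture of linear functions, each of which ignores the balanced flows exactly. Without zero-servers, one group of customer types can steadily lose servers that another group supplies. The resulting circulation can hold the system in an inefficient packing.

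\subsection{Brief review of previous work}

The closest result is \cite{SZ21}. It proves that GRAND($Z^p$) has gap $o(r)$ for $1-1/(8\kappa)<p<1$, where $\kappa-1$ is the largest number of customers in one server. GRAND has been extended to heterogeneous servers \cite{St17} and to ranked servers \cite{St24}; the latter paper returns to the GRAND($0$) conjecture. Other asymptotically optimal algorithms use more information. Those of \cite{St13,SZ13} track the number of servers in every configuration. The policy of \cite{HXW}, whose gap is $O(\sqrt r)$, is built from the solution of a linear program involving the system parameters.

The proofs in \cite{SZ15,SZ21} use an entropy-like function, whose gradient is essentially $\{\log X_{\bk}\}$. We replace this gradient by finitely many vectors of exponents, each used only within a tolerance that may depend on the vector. This device, and its construction by nested finite covers, come from recent work on mass-action systems \cite{OAI}; see also \cite{LNWH}, and \cite{PDZ} for stochastic networks. It is related to the separating surfaces of Craciun \cite{Cr}. Those results do not apply directly, because GRAND does not have mass-action rates and its customer totals fluctuate. We prove the version that we need. It includes a correction for these fluctuations and a smoothing that allows a bounded reserve.

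\subsection{Layout of the rest of the paper}

Section~\ref{sec-model} contains the model and the two theorems. Section~\ref{sec-linear} studies linear test functions, and Section~\ref{sec-lyap} combines them to prove Theorem~\ref{th-main}. Section~\ref{sec-zero}, which can be read independently of these two, proves Theorem~\ref{th-zero}. Open questions are in Section~\ref{sec-disc}.

\subsection{Basic notation and conventions}

We write $\be_i$ for the $i$-th unit vector, $d(\bx,U)$ for the Euclidean distance from $\bx$ to $U$, and $y_+=\max(y,0)$. The relation $F\lesssim G$ means $F=O(G)$. Each section specifies what its constants may depend on.

\section{Model and main results}\label{sec-model}

There are $I$ customer types. Type $i$ arrives in a Poisson stream of rate $\Lambda_i=\lambda_ir$ and has exponential service times of mean $1/\mu_i$. All of these are independent. Put $\rho_i=\lambda_i/\mu_i$; by rescaling $r$ we may assume $\sum_i\rho_i=1$.

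The \emph{configuration} $\bk\in\mathbb{Z}_+^I$ of a server lists its customers by type. The set $\bar\ck$ of allowed configurations is finite, contains every $\be_i$, and contains $\bk'$ whenever $\bZero\le\bk'\le\bk\in\bar\ck$. Let $\ck=\bar\ck\setminus\{\bZero\}$. The state is $\bX=\{X_{\bk},\ \bk\in\ck\}$, where $X_{\bk}$ counts the servers in configuration $\bk$. Let $Y_i=\sum_{\bk}k_iX_{\bk}$ and $Z=\sum_iY_i$. We call $\bk\in\bar\ck$ \emph{$i$-available} if $\bk+\be_i\in\bar\ck$.

\begin{definition}[GRAND \cite{SZ15}]
The number $X_{\bZero}\ge0$ of zero-servers is a given function of $\bX$. Let $X_{(i)}$ be the sum of $X_{\bk}$ over all $i$-available $\bk$, including $\bk=\bZero$. A type-$i$ arrival joins one of these $X_{(i)}$ servers, chosen uniformly. If $X_{(i)}=0$, it opens a new server. The choices $X_{\bZero}=c$, $\lceil Z^p\rceil$ and $\lceil aZ\rceil$ are called GRAND($c$), GRAND($Z^p$) and GRAND($aZ$).
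\end{definition}

The Markov chain $\bX(\cdot)$ has a unique stationary distribution, under which $Y_i$ is Poisson with mean $\rho_ir$. Let $\bX^r(\infty)$ have this distribution, and put $\bx^r(\infty)=\bX^r(\infty)/r$. Let $L^*$ and $\cx^*$ be the value and the set of solutions of
\[
\min\Big\{\sum_{\bk\in\ck}x_{\bk}\ :\ \bx\ge0,\ \ \sum_{\bk\in\ck}k_ix_{\bk}=\rho_i\ \ \forall i\Big\}.
\]
Hoffman's bound \cite{Ho} says that the distance to a nonempty polyhedron is at most a constant times the violation of its defining inequalities. Here it gives, for $\bx\ge0$,
\begin{equation}\label{eq-hoffman}
d(\bx,\cx^*)\lesssim\sum_i\Big|\sum_{\bk}k_ix_{\bk}-\rho_i\Big|+\Big(\sum_{\bk}x_{\bk}-L^*\Big)_+ .
\end{equation}
Call a state \emph{typical} if $|Y_i-\rho_ir|\le\sqrt r\log r$ for all $i$. Our main results are the following two theorems.

\begin{thm}\label{th-main}
There are $c_0\ge1$ and $\delta>0$, depending only on $\bar\ck$, with the following property. For any $\{\lambda_i\}$, $\{\mu_i\}$ and $A\ge1$ there is $C$ such that, if $c_0\le c\le r$ and a GRAND algorithm has $c\le X_{\bZero}\le Ac$ at all typical states, then
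\[
\E\,d(\bx^r(\infty),\cx^*)\le C(c/r)^{\delta},\qquad
\E\sum_{\bk\in\ck}X^r_{\bk}(\infty)\le L^*r+Cc^{\delta}r^{1-\delta}.
\]
\end{thm}

\begin{cor}\label{cor}
As $r\to\infty$, the mean number of occupied servers exceeds $L^*r$ by
\begin{itemize}
\item[(i)] $O(r^{1-\delta})$ under GRAND($c$), for each fixed integer $c\ge c_0$;
\item[(ii)] $O(r^{1-(1-p)\delta})$ under GRAND($Z^p$), for each $p\in(0,1)$;
\item[(iii)] $O(a^{\delta}r)$ under GRAND($aZ$), uniformly in $2c_0/r\le a\le1$.
\end{itemize}
In cases (i) and (ii), $d(\bx^r(\infty),\cx^*)\to0$ in probability.
\end{cor}

For (ii) and (iii), take $c=r^p/2$ and $c=ar/2$ in Theorem~\ref{th-main}.

\begin{thm}\label{th-zero}
There are a system with five customer types and a number $\delta>0$ such that, under GRAND($0$),
\[
\pr\{d(\bx^r(\infty),\cx^*)\le\delta\}\to0\qquad\text{as }r\to\infty.
\]
Hence, for some $\delta'>0$, more than $(L^*+\delta')r$ servers are occupied with probability tending to $1$.
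\end{thm}

\section{Linear test functions}\label{sec-linear}

In this section and the next, put
\[
N=r/c,\qquad \xi_{\bk}=1+X_{\bk}/c\quad(\bk\in\ck).
\]
Theorem~\ref{th-main} is trivial for bounded $N$. We therefore assume that $N$ exceeds a threshold, which may depend on $\bar\ck,\lambda,\mu,A$ but not on $c\ge1$. Since $\log r=\log c+\log N$, for each fixed $\eta>0$ we have
\begin{equation}\label{eq-noise}
\sqrt r\log r\le cN^{1/2+\eta}.
\end{equation}
An \emph{edge of type $i$} is a pair $e=(\bk,\bk+\be_i)$ in $\bar\ck$. At a typical state, arrivals and departures along $e$ occur at rates
\[
a_e=\Lambda_iX_{\bk}/X_{(i)},\qquad d_e=\mu_i(k_i+1)X_{\bk+\be_i}.
\]
Let $\ca$ be the generator of the chain.

A \emph{label} is a vector $\phi\in[0,1]^{\ck}$, extended by $\phi_{\bZero}=0$. A state is \emph{$\ep$-close} to $\phi$ if it is typical and $|\log_N\xi_{\bk}-\phi_{\bk}|\le\ep$ for all $\bk\in\ck$. For a given label, define
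\[
\beta_i=\max\{\phi_{\bk}:\bk\text{ is $i$-available}\},\qquad
\nu_i=1-\beta_i,\qquad u_{\bk}=\phi_{\bk}-\nu\cdot\bk .
\]
Thus $N^{\nu_i}$ approximates the type-$i$ arrival rate at one available server. For $e=(\bk,\bk+\be_i)$ put
\[
g_e=u_{\bk+\be_i}-u_{\bk}=\phi_{\bk+\be_i}-\phi_{\bk}-\nu_i .
\]
We call $e$ \emph{unbalanced} if $g_e\ne0$, and set $D_\phi=\sum_{e:\,g_e\ne0}(a_e+d_e)$.

To compensate for the fluctuations of $Y$, let
\[
\bar\nu_i=\begin{cases}\nu_i,&\beta_i>1/2,\\ \max(\phi_{\be_i},1/2),&\beta_i\le1/2,\end{cases}
\qquad\sigma_i=\nu_i-\bar\nu_i .
\]
Note that $\bar\nu$ depends on $\phi$ only through the vector $\phi\vee\frac12=\{\max(\phi_{\bk},\frac12)\}$. The test function of the label is
\begin{equation}\label{eq-ell}
\ell_\phi=c\,\phi\cdot\xi-\bar\nu\cdot(Y-r\rho)=u\cdot\bX+\sigma\cdot Y+\text{const}.
\end{equation}
It changes by $\pm(g_e+\sigma_i)$ along a type-$i$ edge $e$, and this change is at most $2$ in absolute value.

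\begin{lem}\label{lem-label}
For each label $\phi$ there are $\ep(\phi),\gamma(\phi)>0$, depending only on $\phi$ and $\bar\ck$, such that the following hold for large $N$ at every state $\ep(\phi)$-close to $\phi$.
\begin{itemize}
\item[(i)] $\ca\ell_\phi\le-\gamma(\phi)D_\phi$.
\item[(ii)] If $\sigma_i\ne0$, then $D_\phi\ge\Lambda_iX_{\bZero}/X_{(i)}$.
\item[(iii)] If $u\ne0$, then $D_\phi\ge c$.
\item[(iv)] If $u=0$, then $\sum_{\bk\in\ck}X_{\bk}\le L^*r+rN^{-\gamma(\phi)}$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\ep$ small enough in terms of $\phi$. Since $c\le X_{\bZero}\le Ac$, we have $X_{(i)}=cN^{\beta_i+O(\ep)}$. Hence, for $e=(\bk,\bk+\be_i)$,
\[
a_e\le cN^{\phi_{\bk}+\nu_i+O(\ep)},\qquad d_e\le cN^{\phi_{\bk+\be_i}+O(\ep)} .
\]
The first bound has a matching lower bound if $\bk=\bZero$ or $\phi_{\bk}>0$. The second has one if $\phi_{\bk+\be_i}>0$.

Call an unbalanced edge \emph{weak} if $g_e<0$, $\bk\ne\bZero$ and $\phi_{\bk}=0$, and \emph{strong} otherwise. On a strong edge,
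\[
a_e+d_e=cN^{h_e+O(\ep)},\qquad h_e=\max(\phi_{\bk}+\nu_i,\phi_{\bk+\be_i})>0 .
\]
Moreover, the rate in the direction of decreasing $u$ exceeds the opposite rate by a factor of at least $N^{|g_e|-O(\ep)}$. So $g_e(a_e-d_e)=-(1-o(1))|g_e|(a_e+d_e)$.

Let $e=(\bk,\bk+\be_i)$ be weak. Then $\phi_{\bk+\be_i}<\nu_i\le\nu\cdot(\bk+\be_i)$, so $u_{\bk+\be_i}<0=u_{\bZero}$. Take an increasing path from $\bZero$ to $\bk+\be_i$ whose first step is to $\be_i$. Let $e'$ be its first unbalanced edge, and let $\bl$ be the lower end of $e'$. Either $\bl=\bZero$ and $e'$ has type $i$, or $\phi_{\bl}=\nu\cdot\bl\ge\nu_i>0$. In both cases $e'$ is strong and $h_{e'}\ge\nu_i$. As $\phi_{\bk+\be_i}<\nu_i$, it follows that $d_e=o(D_\phi)$. Therefore $g_e(a_e-d_e)=-|g_e|(a_e+d_e)+o(D_\phi)$.

Summing over edges gives
\[
\ca(u\cdot\bX)=-(1-o(1))\sum_e|g_e|(a_e+d_e).
\]
We have also shown that a strong edge exists whenever $u\neq0$, which proves (iii).

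Suppose $\sigma_i\ne0$. Then $\nu_i\ge1/2$ and $\nu_i\ne\max(\phi_{\be_i},1/2)$. So the edge $(\bZero,\be_i)$ is strong, with exponent $\max(\nu_i,\phi_{\be_i})>1/2$. This gives (ii). By \eqref{eq-noise} it also gives $|\ca(\sigma\cdot Y)|\lesssim\sqrt r\log r=o(D_\phi)$, and (i) follows from \eqref{eq-ell}.

If $u=0$, then $\nu\cdot\bk=\phi_{\bk}\le1$ for all $\bk$, so $\nu\cdot\rho\le L^*$. Now
\[
\sum_{\bk}X_{\bk}=\nu\cdot Y+\sum_{\bk}(1-\phi_{\bk})X_{\bk},
\]
and $X_{\bk}\le rN^{\phi_{\bk}-1+\ep}$. Together with \eqref{eq-noise}, this proves (iv).
\end{proof}

\section{The Lyapunov function. Proof of Theorem~\ref{th-main}}\label{sec-lyap}

We build a smoothed maximum of finitely many test functions, in which only labels close to the current state carry appreciable weight. Unless stated otherwise, constants in this section depend only on $\bar\ck$.

\subsection{Sorted labels}

Let $n=|\ck|$. Order the coordinates of $\xi$ as $\xi_{(1)}\ge\dots\ge\xi_{(n)}$, breaking ties by a fixed rule, and put $S_m=\sum_{j>m}\xi_{(j)}$.

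A \emph{prefix} is a sequence $\tau=(t_1,\dots,t_m)$ with $1=t_0\ge t_1\ge\dots\ge t_m\ge0$ and $0\le m\le n$. A state is \emph{$\ep$-close} to $\tau$ if it is typical and $|\log_N\xi_{(j)}-t_j|\le\ep$ for $1\le j\le m$. We write $\tau a$ for $\tau$ followed by $a$, and $[\tau]$ for $\tau$ completed to length $n$ by repeating its last entry.

A prefix $t$ of length $n$ is a \emph{sorted label}. We define $\ell_t=\max_\phi\ell_\phi$, where $\phi$ runs over the rearrangements of $t$. The \emph{aligned} rearrangement at a state gives $t_j$ to the coordinate $\xi_{(j)}$.

\begin{lem}\label{lem-sort}
Let $t_1,\dots,t_q$ be the entries of a sorted label $t$ that exceed $1/2$. There is $\ep>0$, depending only on these entries, with the following property. Suppose $\bX$ is $\ep$-close to $(t_1,\dots,t_q)$, and $\xi_{(q+1)}\le N^{1/2+\ep}$ if $q<n$. Then at $\bX$, and at each state one transition away, the maximum defining $\ell_t$ is attained by the aligned rearrangement.
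\end{lem}

\begin{proof}
Let $\phi$ be aligned and let $\phi'$ be another rearrangement. If $\phi'\vee\frac12=\phi\vee\frac12$, the two have the same $\bar\nu$, and the rearrangement inequality applies. Otherwise use the formula
\[
\phi\cdot\xi=\int_0^1\sum_{\bk:\,\phi_{\bk}>s}\xi_{\bk}\,ds .
\]
The integrand for $\phi$ is always at least that for $\phi'$. The two level sets differ for all $s$ between some two consecutive distinct values among $t_1,\dots,t_q,\frac12$. There the integrands differ by at least $N^{t_q-\ep}/2$, provided $\ep$ is less than a third of every gap between these values. By \eqref{eq-noise}, this outweighs the terms $\bar\nu\cdot(Y-r\rho)$. One transition does not affect these estimates.
\end{proof}

Let $\tau$ have length $m<n$, let $a'<a\le t_m$, and put $B=\ell_{[\tau a]}-\ell_{[\tau a']}$. At typical states,
\begin{equation}\label{eq-diff}
\begin{aligned}
B&=c(a-a')S_m+O(\sqrt r\log r)&&\text{if }a>1/2,\\
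B&\ge c(a-a')S_m&&\text{if }a\le1/2 .
\end{aligned}
\end{equation}
The first line is immediate. For the second, apply to $[\tau a]$ the permutation that is optimal for $[\tau a']$; this leaves $\bar\nu$ unchanged. By Lemma~\ref{lem-sort}, the second line is an equality if the state is sufficiently close to $\tau$ and $S_m\le N^{1/2}$.

\subsection{Construction}

By downward induction on its length $m$, we assign to each prefix $\tau$ a tolerance $\ep_\tau>0$ and a finite binary tree. The leaves of the tree are sorted labels extending $\tau$. We always take $\ep_\tau$ small enough for Lemma~\ref{lem-sort}, applied to the entries of $\tau$ above $1/2$.

If $m=n$, the tree is the single leaf $\tau$. We take $\ep_\tau$ below $\ep(\phi)$ for every rearrangement $\phi$ of $\tau$, and below a third of every positive gap between entries of $\tau$.

Let $m<n$. Around each $a\in[0,t_m]$ take an open interval with center $a$ and radius at most $\ep_{\tau a}/2$, containing none of the points $0,\frac12,t_m$ other than $a$. Choose a minimal finite subcover of $[0,t_m]$. Its centers are $0=a_0<\dots<a_J=t_m$, and consecutive intervals overlap. For $1\le j\le J$, pick $w_j\in(a_{j-1},a_j)$ in the overlap. Observe that $w_j>1/2$ if $a_j>1/2$.

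Start with the tree of $\tau a_0$. For $j=1,\dots,J$, form a new root $v$, whose \emph{low} subtree is the tree built so far and whose \emph{high} subtree is the tree of $\tau a_j$. Record
\[
m(v)=m,\qquad w_v=w_j,\qquad \theta_v=a_j-a_{j-1}.
\]
Finally take $\ep_\tau\le\min_j\ep_{\tau a_j}$, and also $\ep_\tau\le t_m-w_J$ if $J\ge1$.

From now on we use the tree of the empty prefix, which depends only on $\bar\ck$. Let $M\ge2$ be a constant, to be chosen below. A leaf $t$ carries the function $\ell_t$. An inner node $v$ carries
\[
V_v=V_{\rm low}+G_v(y_v),\qquad y_v=V_{\rm high}-V_{\rm low},
\]
where
\[
G_v(y)=\int_0^yq_v(s)\,ds,\qquad
q_v(y)=\frac{(y_++c)^M}{(y_++c)^M+(cN^{w_v})^M}.
\]
Let $V$ be the function at the root, and $V_\tau$ the function at the root of the tree of $\tau$.

The \emph{weight} $\pi_t=\partial V/\partial\ell_t$ of a leaf is a product along its path from the root. Each high step contributes $q_v(y_v)$ and each low step contributes $1-q_v(y_v)$. The weights sum to $1$, so $V$ changes by at most $2$ in any transition. The weight $\pi_v$ of an inner node is defined in the same way. Call a leaf \emph{active} at a state if $\pi_t>N^{-3}$.

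\begin{lem}\label{lem-glue}
There are constants $M$ and $C_0$ such that the following hold at typical states, for $c\ge8M$ and large $N$.
\begin{itemize}
\item[(i)] If $t$ is active, the state is $\ep_\tau$-close to every prefix $\tau$ of $t$.
\item[(ii)] Let $\Delta$ denote the increment in a given transition. For any numbers $s_v\in[-1,1]$,
\[
\Delta V\le\sum_{t\ \rm active}\pi_t\Delta\ell_t
+\frac{C_0}{c}\sum_v\ \sum_{\substack{t\ \rm active\\ {\rm below}\ v}}\pi_t\frac{(\Delta\ell_t-s_v)^2}{S_{m(v)}}+C_0N^{-3}.
\]
\end{itemize}
\end{lem}

\begin{proof}
For any $M\ge2$ we have $|G_v(y)-y|\le2cN^{w_v}$ whenever $y\ge-cN^{w_v}$. We first show, by induction from the leaves, that
\begin{equation}\label{eq-inv}
V_\tau=\ell_{[\tau]}+O(cN^{t_m-\ep_\tau})\qquad(m\ge1),
\end{equation}
and that the $j$-th node $v$ formed for $\tau$ satisfies $V_v=V_{\tau a_j}+O(cN^{w_j})$.

Indeed, at this node the induction hypotheses give
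\[
y_v=\ell_{[\tau a_j]}-\ell_{[\tau a_{j-1}]}+O\big(cN^{a_j-\ep_{\tau a_j}}+cN^{a_{j-1}}\big).
\]
Both exponents are smaller than $w_j$. By \eqref{eq-noise} and \eqref{eq-diff}, for a small $\eta>0$ not depending on $M$,
\begin{equation}\label{eq-y}
y_v\ge c\theta_vS_m-cN^{w_v-2\eta}.
\end{equation}
Hence $V_v=V_{\tau a_j}+O(cN^{w_j})$, and the case $j=J$ gives \eqref{eq-inv}. The equality case of \eqref{eq-diff} also shows that
\[
y_v\le c\theta_vS_m+cN^{w_v-2\eta}
\]
if the state is $\ep_\tau$-close to $\tau$ and $S_m\le N^{w_v}$.

Decrease $\eta$ so that it is below every $w_v$ and below a quarter of every tolerance in the tree. Take $M\ge4/\eta$. At a state $\ep_\tau$-close to $\tau$, the two bounds on $y_v$ yield
\begin{equation}\label{eq-tail}
q_v\le N^{-3}\ \text{ if }S_m<N^{w_v-\eta},\qquad
1-q_v\le N^{-3}\ \text{ if }S_m>N^{w_v+\eta}.
\end{equation}

We prove (i) by induction on the length of $\tau$. Suppose the state is $\ep_\tau$-close to $\tau$ and the active leaf extends $\tau a_j$. Its path takes the high step at node $j$ if $j\ge1$, and the low step at node $j+1$ if $j<J$. By \eqref{eq-tail}, $S_m\ge N^{w_j-\eta}$ in the first case and $S_m\le N^{w_{j+1}+\eta}$ in the second. For $j=0$ and $j=J$ the missing bounds are supplied by $1\le\xi_{(m+1)}\le N^{t_m+\ep_\tau}$. Since $S_m/n\le\xi_{(m+1)}\le S_m$, the state is $\ep_{\tau a_j}$-close to $\tau a_j$.

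For (ii), regard $V$ as a function of the leaf values and expand it to second order along the segment with direction $\{\Delta\ell_t\}$. Each $y_v$ moves by at most $4$ on this segment. Thus $q_v$, $1-q_v$ and $(y_v)_++c$ change by factors of at most $e^{4M/c}\le2$, and all weights change by bounded factors. Almost everywhere on the segment, the second derivative is
\[
\sum_v\pi_v\,q_v'(y_v)\,(H_v^+-H_v^-)^2,\qquad
q_v'(y)\le\frac{Mq_v(1-q_v)}{y_++c}.
\]
Here $H_v^\pm$ are the weighted averages of $\Delta\ell_t$ over the high and low subtrees.

A node contributes $O(N^{-3})$ if it has no active leaf below it. By (i) and \eqref{eq-tail}, the same is true if $S_{m(v)}<N^{w_v-\eta}$. At every other node, \eqref{eq-y} gives $y_v\ge c\theta_vS_{m(v)}/2$. Finally, by Jensen's inequality,
\[
\pi_vq_v(1-q_v)(H_v^+-H_v^-)^2\le2\sum_{t\ {\rm below}\ v}\pi_t(\Delta\ell_t-s_v)^2 .
\]
Inactive leaves contribute $O(N^{-3})$ to both orders of the expansion, and (ii) follows.
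\end{proof}

\subsection{Conclusion of the proof}

Fix a typical state. For an active leaf $t$, let $\phi(t)$ be the aligned rearrangement. By Lemma~\ref{lem-glue}(i), the state is close enough to $\phi(t)$ for Lemma~\ref{lem-label} to apply. Coordinates with different entries of $t$ differ by a power of $N$, so one transition does not change the aligned rearrangement. Lemma~\ref{lem-sort} therefore gives $\Delta\ell_t=\Delta\ell_{\phi(t)}$ for every transition.

Fix a node $v$ with an active leaf below it, and put $m=m(v)$. Call type $i$ \emph{resolved} if one of the $m$ largest coordinates is $i$-available. For a resolved type, $\sigma_i(\phi(t))$ is the same for all active $t$ below $v$. Indeed, $\beta_i$ is determined by their common prefix. If $\beta_i>1/2$, then $\sigma_i=0$. If $\beta_i\le1/2$, all later entries are at most $1/2$, so the prefix also determines $\bar\nu_i$.

For a type-$i$ arrival, let $s_v$ be this common value if $i$ is resolved, and $0$ otherwise. For a departure, reverse the sign.

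If $i$ is unresolved, then $X_{\bZero}\ge c$ implies $X_{\bZero}/X_{(i)}\ge1/S_m$. So if $\sigma_i(\phi(t))\ne0$, Lemma~\ref{lem-label}(ii) gives $\Lambda_i\le S_mD_{\phi(t)}$. The total rate of type-$i$ transitions is at most $3\Lambda_i$. Consequently
\[
\sum_{\rm transitions}(\text{rate})\,(\Delta\ell_t-s_v)^2\le C_1S_mD_{\phi(t)},
\]
where $C_1$ depends only on $\bar\ck$.

Let $\gamma\le1/3$ be a positive lower bound for $\gamma(\phi)$ over all rearrangements of all leaves. Lemmas~\ref{lem-label}(i) and~\ref{lem-glue}(ii) now give
\begin{equation}\label{eq-drift}
\ca V\le-\Big(\gamma-\frac{C_2}{c}\Big)\sum_{t\ \rm active}\pi_tD_{\phi(t)}+O(rN^{-3}).
\end{equation}
The constant $C_2$ depends only on $\bar\ck$. From here on, the constants in $O(\cdot)$ may also depend on $\lambda,\mu,A$. Set
\[
c_0=\max(8M,\,2C_2/\gamma),\qquad\delta=\gamma .
\]

Let $\mathcal O$ be the set of typical states with $\sum_{\bk}X_{\bk}\le L^*r+rN^{-\gamma}$. At a typical state outside $\mathcal O$, parts (iv) and (iii) of Lemma~\ref{lem-label} show that every active leaf has $D_{\phi(t)}\ge c$. So, for $c\ge c_0$,
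\[
\ca V\le\begin{cases}
O(cN^{-2})&\text{on }\mathcal O,\\
-\gamma c/4&\text{at other typical states},\\
O(r+Z)&\text{at atypical states.}
\end{cases}
\]
In steady state $\E\,\ca V=0$, because $V$ has bounded jumps and $Z$ has all moments. Poisson tail bounds give $\E[r+Z;\ \text{atypical}]=O(r^{-2})$. It follows that $\pr\{\bX^r(\infty)\notin\mathcal O\}=O(N^{-2})$. Since $\sum_{\bk}X_{\bk}\le Z$, and $Z\le2r$ at typical states, both bounds of Theorem~\ref{th-main} follow from \eqref{eq-hoffman} and \eqref{eq-noise}. \qed

\section{The system without zero-servers. Proof of Theorem~\ref{th-zero}}\label{sec-zero}

Notation introduced in Sections~\ref{sec-linear} and~\ref{sec-lyap} is not used here.

\subsection{The example}

Let $K=1000$, $K_b=K$ and $K_g=K+1$. The types are $s,f,b,g,h$, and we write configurations additively. The maximal configurations are
\[
s+f,\qquad f+Kb,\qquad (K+1)g,\qquad 3h+b,\qquad 3h+g .
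\]
All $\mu_i$ equal $1$, and $(\lambda_s,\lambda_f,\lambda_b,\lambda_g,\lambda_h)=(2,1,2,\frac12,3)$. We do not normalize $\sum_i\rho_i$, which only rescales $r$.

A \emph{host} is a server that contains an $h$ or consists of a single $b$ or $g$. Each host has one \emph{slot}, which holds a $b$, holds a $g$, or is empty. Let $S_b$, $S_g$ and $E$ count these three cases, and let $N_h=S_b+S_g+E$. Let $T$ be the number of hosts with exactly one $h$.

For $i\in\{b,g\}$, an \emph{$i$-server} is a server that contains an $i$ and is not a host. Let $N_i$ be their number, and $n_{i,j}$ the number of them with $j\ge2$ customers in all. Let $n_{i,1}$ be the number of hosts consisting of a single $i$. The unused places are counted by
\begin{gather*}
Q_i=K_iN_i+S_i-Y_i\quad(i=b,g),\qquad Q_h=3N_h-Y_h,\qquad P=Q_b+E,\\
Q=Q_g+P=K_bN_b+K_gN_g+N_h-Y_b-Y_g .
\end{gather*}
Inspecting the available configurations gives
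\begin{equation}\label{eq-avail}
Q_h/3\le X_{(h)}\le Q_h,\qquad
(Q_i+E)/K_i\le X_{(i)}\le Q_i+E+Q_h+X_f\quad(i=b,g).
\end{equation}

Give the types $s,f,b,g,h$ the prices $1,\ 0,\ 1/K,\ 1/(K+1),\ (1-1/K)/3$. Every configuration then costs at most $1$, with equality exactly for
\[
s,\quad s+f,\quad Kb,\quad f+Kb,\quad (K+1)g,\quad 3h+b .
\]
These configurations can carry the given loads, so by duality $\cx^*$ consists of the feasible points supported on them. Hence, for small $\delta$,
\begin{equation}\label{eq-near}
d(\bX/r,\cx^*)\le\delta\quad\Longrightarrow\quad Q+Q_h\lesssim\delta r\ \text{ and }\ K_gN_g\ge r/3 .
\end{equation}

We will show that $K_gN_g$ nevertheless falls below $r/4$ and stays there. The mechanism is as follows. Types $s$ and $f$ maintain a few servers in configuration $f$, and these act as zero-servers for type $b$ alone. Type $g$ has no such supply. A $g$-server that is reduced to one customer usually gains an $h$, and hosts seldom become $g$-servers again. So the $g$-servers slowly disappear, and their customers take over slots that should hold $b$'s.

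\subsection{Pathwise estimates}

Run the stationary process on $[-r,r^3]$, and put $L=\log^3r$. Constants below, including small positive ones denoted by $\kappa$, are independent of $r$ and of the parameters $u,n,z$. For a time interval, $\tau$ denotes its length and $\Delta$ an increment over it. We write $I_i$ and $O_i$ for the numbers of entries into and exits from the class of $i$-servers during the interval.

Let $\alpha_i=\Lambda_i/X_{(i)}$. We realize arrivals by giving each server, for each type $i$, a unit-intensity Poisson process of points (time, mark). An $i$-available occupied server receives a type-$i$ customer at each point whose mark is at most the current value of $\alpha_i$. A new server is opened at rate $\Lambda_i$ when $X_{(i)}=0$.

A server opened by a $b$ or a $g$ is \emph{fresh} until its next change. There is at most one fresh server of each of these two types, because a fresh server is available to its own type.

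With probability $1-o(1)$ the following hold.
\begin{itemize}
\item[(P1)] At all times, $|Y_i-\lambda_ir|\le r^{0.51}$ for all $i$.
\item[(P2)] On every interval, the number of transitions of each kind $\bk\to\bk'$ lies between $0.9R-L$ and $1.1R+L$, where $R$ is their integrated rate. The same holds for arrivals of $h$ at fresh servers.
\end{itemize}
Both follow from Poisson tail bounds and a union bound; for (P2), represent each count as a time-changed Poisson process. We work on this event. By (P2), if a count goes down at rate at least $R$ throughout an interval, and up at no more than half its downward rate, then its increment is at most $O(L)-R\tau/3$.

We repeatedly use the following deterministic fact, usually with $l=1$.

\begin{lem}\label{lem-barrier}
Let $F=\max(F_1,\dots,F_l)$, where the $F_j$ are right-continuous step functions with jumps at most $e$ in size, and let $R\ge0$. Suppose $\Delta F_j\le e-R\tau$ on every interval throughout which $F\ge a$ and $F_j\ge F-4e$. Then, for $t<t'$,
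\[
F(t')\le\max\{a,\ F(t)-R(t'-t)\}+4e .
\]
\end{lem}

\begin{proof}
It suffices to show that $F(t)+Rt$ rises by at most $3e$ on an interval where $F\ge a$. Add $Rt$ to every $F_j$. Suppose that $t'$ is the first time after $t$ with $F(t')>F(t)+3e$, and let $F_j(t')=F(t')$. Let $t''$ be the supremum of the times in $[t,t']$ at which $F_j\le F(t)$. On $[t'',t']$ we have $F_j\ge F(t)\ge F-4e$, yet $F_j$ rises by more than $2e$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem-basic}
On $[0,r^3]$ we have $\alpha_f\le2$, $X_f\lesssim L$, $X_{s+f}\ge r/20$ and $P\lesssim E+L$. In particular, $X_{(g)}\ge\kappa Q-O(L)$.
\end{lem}

\begin{proof}
We have $Y_s+Y_b\ge X_{(f)}\ge X_s\ge Y_s-Y_f\ge0.99r$. So $\alpha_f\le2$, and type $f$ never opens a server. Thus $X_f$ goes up at rate at most $Y_f$, and goes down at rate at least $2r$ when it is positive. Next, $X_{s+f}$ goes up at rate at least $\alpha_fX_s\ge0.24r$ and down at rate $2X_{s+f}$.

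Finally, $E$ goes up at rate at least $Y_h/3-E$ and down at rate at most $r/2+\alpha_bE+E$. If $E<\kappa P$, then $\alpha_bE+E=O(\kappa r)$ by \eqref{eq-avail}. Also $P$ has bounded jumps, which occur at total rate $O(r)$. For small $\kappa$, (P2) therefore gives $\Delta(\kappa P-E)\le O(L)-r\tau/4$ while $\kappa P>E$.

Apply Lemma~\ref{lem-barrier} to $X_f$, $-X_{s+f}$ and $\kappa P-E$, starting at time $-r$. The last assertion follows from \eqref{eq-avail}.
\end{proof}

\begin{lem}\label{lem-exit}
With probability $1-o(1)$, the following hold for all intervals in $[0,r^3]$, all integers $n\le r$, and all integers $u\le r^{0.37}$ exceeding a suitable constant.
\begin{itemize}
\item[(i)] Let $J\subseteq\{b,g\}$. If at each time some $i\in J$ has $X_{(i)}\ge r/u$ and $N_i\ge n$, then
\[
\sum_{i\in J}O_i\ge\kappa nu^{-K}(\tau-1)-L.
\]
\item[(ii)] If $r/u\le Q_h\le ru^{-1/2}$ throughout, then at least $\kappa ru^{-5/2}(\tau-1)-L$ times a host that is not fresh ceases to be a host.
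\end{itemize}
\end{lem}

\begin{proof}
Divide time into windows of length $w=1/(200u)$. By (P1) and (P2), each window contains at most $r/(10u)+O(L)$ transitions. A transition changes $E$ and each $X_{(i)}$ by at most $1$.

(i) Choose $i$ at the start of a window. Then $\alpha_i\le4u$ throughout the window. Call an $i$-server \emph{successful} if, during the window, all its customers leave and it has no arrival point with mark at most $4u$. A successful server exits. Given the past, successes are independent and have probability at least $\kappa w^{K+1}$.

(ii) Here $\alpha_h\le15u$ throughout the window. Suppose first that $E\ge ru^{-1/2}$ at its start. Then $\alpha_b,\alpha_g\le15u$ as well. A host with an empty slot is successful if all its customers leave and it has no arrival point with mark at most $15u$. It then becomes empty. The mean number of successes is at least $\kappa ru^{-1/2}w^3$.

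Suppose instead that $E<ru^{-1/2}$. By \eqref{eq-avail} and Lemma~\ref{lem-basic}, $X_{(b)}\lesssim ru^{-1/2}$ throughout the window, so $\alpha_b\ge\kappa u^{1/2}$. At least $Y_h/3-E-Y_g\ge r/3$ hosts contain both an $h$ and a $b$. Such a host is successful if:
\begin{itemize}
\item its $h$'s leave in the first half of the window, and its $b$ stays throughout;
\item it has no $h$-point with mark at most $15u$;
\item it has a $b$-point with mark at most $\kappa u^{1/2}$ in the second half.
\end{itemize}
It then becomes a $b$-server. The mean number of successes is at least $\kappa rw^4u^{1/2}$. In both cases the mean is at least $\kappa ru^{-5/2}w$.

In (i) and (ii), the number $W$ of successes in a window that starts in a qualifying state is conditionally binomial. If its mean is at least $m$, then $\E[e^{-W}\mid\text{past}]\le e^{-m/2}$. So the probability that $j$ given consecutive windows all qualify and have fewer than $jm/2-L$ successes is at most $e^{-L}$. A union bound completes the proof.
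\end{proof}

From now on we also assume the conclusions of Lemma~\ref{lem-exit}. The rest of the argument is deterministic, and all times lie in $[0,r^3]$.

\subsection{Upper bounds on the unused places}

For a \emph{level} $z$, put $\zeta=z^{0.38K}$ and $v=z^{0.99}$, and define
\[
\Phi_z=Q_g+\max\{P,\ rz^{-4},\ rz^{-2}-S_g\}.
\]
Then $Q\le\Phi_z\le Q+rz^{-2}$ and $\Phi_{2z}\le\Phi_z$. We monitor the following functions against their \emph{caps} at level $z$:
\[
\Phi_z\le r/z,\qquad Q_h\le r/\zeta,\qquad T\le r\zeta^{-1.9},\qquad
n_{i,j}\le a_j:=rv^{j-K}\quad(i=b,g;\ 1\le j<K).
\]
The bound $n_{i,K}\le a_K:=r$ always holds. We only use levels $z\le r^{0.95/K}$, for which $a_1\ge r^{0.05}$ and $r/\zeta\ge r^{0.639}$. While the caps hold, \eqref{eq-avail} gives
\[
\alpha_b,\alpha_g\gtrsim z,\qquad\alpha_h\gtrsim\zeta .
\]

We will need a bound on entries. Let $i\in\{b,g\}$. Suppose that the caps hold on an interval and that $\alpha_i\lesssim z^4$ there, so that type $i$ opens no server. Servers reach the configuration consisting of a single $i$ at rate at most $T+2n_{i,2}\lesssim r\zeta^{-1.9}$. Each leaves it at rate at least $\alpha_h$. By (P2),
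\[
\zeta\int n_{i,1}\,dt\lesssim a_1+r\zeta^{-1.9}\tau .
\]
Entries occur at rate $\alpha_gn_{g,1}$ for $g$, and at rate $(\alpha_b+\alpha_f)n_{b,1}+\alpha_bX_f$ for $b$. Under the respective hypotheses, therefore,
\begin{equation}\label{eq-entry}
I_g\lesssim rz^{4-1.102K}\tau+a_1,\qquad
I_b\lesssim(rz^{4-1.102K}+z^4L)\tau+a_1 .
\end{equation}

\begin{lem}\label{lem-level}
There is a constant $z_0$ such that the following holds for large $r$. Let $z_0\le z\le r^{0.5/K}$, and suppose that at time $t$ every monitored function is at most half its cap. Then the caps hold from time $t$ on. From time $t+r$ on, every monitored function of level $2z$ is at most half its cap.

The same is true for $z_0\le z\le r^{0.95/K}$, provided that $X_{(b)},X_{(g)}>0$ from time $t$ on.
\end{lem}

\begin{proof}
Consider the period before any cap is exceeded. For each monitored function we verify the hypothesis of Lemma~\ref{lem-barrier} with $R=1$, with $a$ equal to $2^{-K-2}$ times the cap, and with $e\le a/4$. It follows that no cap is ever exceeded, and that the function is at most $2a$ after time $t+r$. This suffices, since doubling $z$ divides each cap by at most $2^K$. In each case below, the function under consideration is at least $a$, and $z_0$ is taken large.

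\emph{The counts $n_{i,j}$, $2\le j<K$.} The downward rate is at least $\alpha_in_{i,j}\gtrsim\alpha_ia_j$. The upward rate is at most
\[
(\alpha_i+2)(a_{j-1}+X_f)+(j+1)a_{j+1}\lesssim\alpha_ia_j/v+va_j,
\]
which is much smaller because $\alpha_i\gtrsim z$. So we may take $e=O(L)$, here and in the next two cases.

\emph{The counts $n_{i,1}$.} The downward rate is at least $\alpha_hn_{i,1}\gtrsim\zeta a_1\ge rz^{-0.61K}$. The upward rate is $O(r\zeta^{-1.9})=O(rz^{-0.722K})$.

\emph{The count $T$.} The downward rate is at least $\alpha_hT\gtrsim\alpha_hr\zeta^{-1.9}$. The upward rate is $O(r/\zeta+\alpha_ha_1)$, which is again much smaller.

\emph{The function $Q_h$.} We have $\Delta Q_h=3\Delta N_h+O(r^{0.51})$. Type $h$ opens no server, since $Q_h>0$. Servers of types $b$ and $g$ become hosts at rate $O(a_2)$. A server opened by a $b$ or a $g$ makes no net contribution to $N_h$ unless it receives an $h$ while fresh or is still fresh at the end. Fresh servers receive an $h$ at rate at most $2\alpha_h\lesssim\zeta$. By Lemma~\ref{lem-exit}(ii), with $u$ of order $\zeta$,
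\[
\Delta N_h\le O(a_2+\zeta)\,\tau-\kappa r\zeta^{-2.5}(\tau-1)+O(L).
\]
Now $a_2=rz^{-0.99(K-2)}$ is much smaller than $r\zeta^{-2.5}=rz^{-0.95K}$. So is $\zeta$ if $z\le r^{0.5/K}$. If $X_{(b)},X_{(g)}>0$, no fresh server is created and the term $\zeta$ is absent. We may take $e=O(r^{0.51}+r\zeta^{-2.5})$.

\emph{The function $\Phi_z$.} Here $Q\gtrsim r/z$, so $\alpha_g\lesssim z$ by Lemma~\ref{lem-basic}, and \eqref{eq-entry} applies to $I_g$. We take $e$ to be a large constant times $r/\zeta$, so that $4e\le rz^{-4}/2$. The function $\Phi_z$ is the maximum of three pieces. We treat each on an interval where it is within $4e$ of $\Phi_z$.

The first piece is $Q$. On the interval $P\ge rz^{-4}/2$, so \eqref{eq-entry} also applies to $I_b$. At each time, either $Q_g\gtrsim r/z$, in which case $X_{(g)},N_g\gtrsim r/z$, or $P\gtrsim r/z$, in which case $X_{(b)}\gtrsim r/z$ and $N_b\ge(Y_b-N_h)/K\gtrsim r$. Lemma~\ref{lem-exit}(i) gives
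\[
O_b+O_g\ge\kappa rz^{-K-1}(\tau-1)-L .
\]
This rate is much larger than both rates in \eqref{eq-entry}, and than $1$. Since $\Delta Q=K_b\Delta N_b+K_g\Delta N_g+O(r/\zeta)$, we get $\Delta Q\le e-\tau$.

The second piece is $Q_g+rz^{-4}$, with increment $K_g\Delta N_g+\Delta S_g+O(r^{0.51})$. On the interval $E\le P\le2rz^{-4}$ and $S_g\ge rz^{-2}/2$. So $S_g$ goes down at rate at least $rz^{-2}/2$, and up at rate $\alpha_gE+2n_{g,2}\lesssim rz^{-3}$. Together with $\Delta N_g\le I_g$ and \eqref{eq-entry}, this gives the required bound.

The third piece is $K_gN_g-Y_g+rz^{-2}$. On the interval $Q_g\ge\Phi_z-2rz^{-2}\gtrsim r/z$. Lemma~\ref{lem-exit}(i) with $J=\{g\}$ gives $O_g\ge\kappa rz^{-K-1}(\tau-1)-L$, and \eqref{eq-entry} again finishes the argument.
\end{proof}

\subsection{Lower bounds on the unused places}

Put $u_*=r^{1.02/K}$.

\begin{lem}\label{lem-floor}
Suppose that the caps of some level $z\in[r^{0.5/K}/2,\ r^{0.5/K}]$ hold from time $t$ on. Then, from time $t+3r$ on, $X_{(g)}\gtrsim r/u_*$ and $X_{(b)}>0$.
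\end{lem}

\begin{proof}
The caps give $\Delta N_h=O(r^{0.81})$, $Q_h=O(r^{0.81})$ and $n_{g,2}=O(r^{0.51})$. Put $v_*=u_*^{0.99}$, and note that $rv_*^{2-K}\le1$.

Let $i\in\{b,g\}$, and consider an interval on which $X_{(i)}\le B$, where $B\lesssim r/u_*$. We claim that
\begin{equation}\label{eq-grow}
\Delta N_i\ge I_i/2-O(\tau+B/v_*+L).
\end{equation}
The function $W=\sum_{j\ge2}(1-v_*^{1-j})\,n_{i,j}$ differs from $N_i$ by $O(B/v_*+1)$. Each entry raises $W$ by at least $1/2$. For an $i$-server with $j<K$ customers, an arrival raises $W$ by $v_*^{1-j}(1-1/v_*)$, and arrivals occur at rate $\alpha_i\gtrsim u_*$. A departure lowers $W$ by $v_*$ times this amount, and departures occur at rate $j$. So arrivals dominate. Servers with $j\ge K$ lower $W$ at total rate $O(rv_*^{2-K})=O(1)$. Now (P2) proves \eqref{eq-grow}.

For $i=b$ we also have, on such an interval,
\begin{equation}\label{eq-inject}
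I_b\ge\kappa u_*\tau-O(L).
\end{equation}
Indeed, servers enter configuration $f$ at rate at least $X_{s+f}\ge r/20$. They leave it at rate $O(r)$, and only when $X_f\ge1$. As $X_f\lesssim L$, the time during which $X_f\ge1$ is at least $\kappa\tau-O(L/r)$. During this time, $b$-servers are created at rate at least $\alpha_b\gtrsim u_*$.

We now apply Lemma~\ref{lem-barrier} three times, to the negatives of $Q$, $P+S_g$ and $P$.

First, while $Q\le r/u_*$, both $X_{(b)}$ and $X_{(g)}$ are $O(r/u_*)$. So \eqref{eq-grow} and \eqref{eq-inject} give $\Delta Q\ge\kappa u_*\tau-o(r/u_*)$. Hence $Q\ge r/(2u_*)$ after time $t+r$, and then $X_{(g)}\gtrsim r/u_*$ by Lemma~\ref{lem-basic}.

Second, $P+S_g=KN_b+N_h-Y_b$. While this is at most $r^{0.9}$, we have $X_{(b)}\lesssim r^{0.9}$, and its increment is at least $\kappa u_*\tau-o(r^{0.9})$. Hence $P+S_g\ge r^{0.9}/2$ after time $t+2r$.

Third, after that time and while $P\le r^{0.85}$, we have $S_g\ge r^{0.9}/3$. The upward rate of $S_g$ is $\alpha_gE+2n_{g,2}\lesssim u_*r^{0.85}$, which is much smaller than its downward rate. By \eqref{eq-grow},
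\[
\Delta P=K\Delta N_b-\Delta S_g+O(r^{0.81})\ge\kappa r^{0.9}\tau-o(r^{0.85}).
\]
Hence $P\ge r^{0.85}/2$ after time $t+3r$, and so $X_{(b)}>0$.
\end{proof}

\subsection{Conclusion of the proof}

By \eqref{eq-near}, we can choose $\delta>0$ so that $d(\bX/r,\cx^*)\le\delta$ puts every monitored function of level $z_0$ below half its cap. Suppose that this distance bound holds at some time $t\le r^3/2$.

Apply Lemma~\ref{lem-level} repeatedly, doubling the level until it lies in $[r^{0.5/K}/2,\ r^{0.5/K}]$. Then apply Lemma~\ref{lem-floor}. Its conclusion allows us to continue with the second part of Lemma~\ref{lem-level}, until the level $z$ lies in $[r^{0.95/K}/2,\ r^{0.95/K}]$. All of this takes time $O(r\log r)$.

From then on the caps of level $z$ hold, and $\alpha_g\lesssim u_*\le z^4$. So \eqref{eq-entry} gives
\[
I_g\lesssim r^{-0.04}\tau+a_1,\qquad a_1=o(r).
\]
On the other hand, $X_{(g)}\gtrsim r/u_*$. While $K_gN_g\ge r/8$, Lemma~\ref{lem-exit}(i) therefore gives
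\[
O_g\ge\kappa ru_*^{-K}(\tau-1)-L=\kappa r^{-0.02}(\tau-1)-L .
\]
By Lemma~\ref{lem-barrier}, $K_gN_g\le r/4$ throughout $[t+r^2,r^3]$. By \eqref{eq-near}, the distance to $\cx^*$ exceeds $\delta$ throughout this interval.

Thus, with probability $1-o(1)$, the process spends time at most $r^2$ within distance $\delta$ of $\cx^*$ during $[0,r^3/2]$. By stationarity,
\[
\pr\{d(\bx^r(\infty),\cx^*)\le\delta\}\le2/r+o(1).
\]
The last assertion of Theorem~\ref{th-zero} follows from \eqref{eq-hoffman}. \qed

\section{Discussion and further work}\label{sec-disc}

Theorems~\ref{th-main} and~\ref{th-zero} leave open the constant reserves $1\le c<c_0$. The constant $c_0$ comes from a compactness argument, and we have not estimated it. It is needed to control the second-order term in \eqref{eq-drift}: the fluctuations of $Y_i$ act at a rate of order $r/X_{(i)}$, while the zero-servers push back at a rate of order $cr/X_{(i)}$. We expect that GRAND($1$) is asymptotically optimal for all monotone constraints, but we have not proved this.

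The counterexample does not conflict with the good behavior of GRAND($0$) in the simulations of \cite{SZ15}. It has large server capacities, and its loss of efficiency takes a time polynomial in $r$. Its constraints are also not of vector-packing type. Whether GRAND($0$) is asymptotically optimal under vector packing remains open.

\end{document}
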